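# A short proof of the central limit theorem for $C^1$ linear statistics of one-cut matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of M. Shcherbina's central limit theorem for $C^1$ linear eigenvalue statistics of orthogonally invariant one-cut matrix models, including convergence of the variance. The ordered eigenvalues are positively correlated. Hence a function of them with small partial derivatives fluctuates much less than the trace. Together with the law of large numbers and one integration by parts, this gives the theorem. The proof works for every $\beta>0$, and the potential need not be even, analytic or convex.

## 1. The theorem and its background

Fix $\beta>0$ and consider the probability density

$$
p_n(\lambda)=Z_n^{-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n e^{-\beta nV(\lambda_i)/2},\qquad \lambda\in\mathbb R^n .
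$$

For $\beta=1$ this is the eigenvalue density of a real symmetric matrix with law proportional to $e^{-\frac n2\operatorname{Tr}V(M)}dM$. Write

$$
N_n[\varphi]=\sum_{i=1}^n\varphi(\lambda_i),\qquad \sigma=[-2,2],\qquad \sigma_\delta=[-2-\delta,2+\delta],
$$

and let $\mu_{\rm sc}(dx)=\frac1{2\pi}\sqrt{4-x^2}\,\mathbf 1_\sigma(x)\,dx$. We make two assumptions.

**(A1)** $V$ is continuous on $\mathbb R$ and $C^2$ near $\sigma$, and $V(x)\ge 2(1+\epsilon)\log(1+|x|)-C$ for some $\epsilon,C>0$.

**(A2)** The equilibrium measure is $\mu(dx)=P(x)\mu_{\rm sc}(dx)$, where $P$ is positive and $C^2$ near $\sigma$. The function $2\int\log|x-y|\,\mu(dy)-V(x)$ attains its maximum over $\mathbb R$ exactly on $\sigma$.

**Theorem.** *Assume (A1) and (A2). Let $\varphi:\mathbb R\to\mathbb R$ be measurable, polynomially bounded, and $C^1$ near $\sigma$. Put*

$$
c_k(\varphi)=\frac1\pi\int_0^\pi\varphi(2\cos\theta)\cos k\theta\,d\theta,\qquad v=\frac2\beta\sum_{k\ge1}k\,c_k(\varphi)^2 .
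$$

*Then $\operatorname{Var}N_n[\varphi]\to v<\infty$, and $N_n[\varphi]-\mathbb EN_n[\varphi]$ converges in distribution to the centered Gaussian law of variance $v$.*

The case $\beta=1$ contains Theorem 1 of Shcherbina [15]. Her condition C1 ($V$ is even, is analytic near $\sigma$, and has the above growth) gives (A1). Her condition C2 says that $\mu$ has support $\sigma$. As recalled in [15], the classical formula for a one-cut equilibrium measure [14, Theorem 11.2.4] then gives $\mu=P\mu_{\rm sc}$ with

$$
P(x)=\frac1\pi\int_0^\pi\frac{V'(x)-V'(2\cos\theta)}{x-2\cos\theta}\,d\theta .
$$

This function is $C^2$ near $\sigma$ as soon as $V$ is $C^4$ there. Her condition C3 says that $P>0$ on $\sigma$, and C4 is the last sentence of (A2).

### Previous proofs

The proof in [15] uses the matrix kernel for $\beta=1$, a structure theorem for that kernel from a companion paper, and asymptotics of orthogonal polynomials and their recurrence coefficients. The main proofs for general $\beta$ are the following.

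- Johansson [9] used the loop equation to treat polynomial $V$. Kriecherbauer and Shcherbina [11], Borot and Guionnet [4], and Shcherbina [16] treated analytic $V$. These results concern analytic or sufficiently smooth $\varphi$.
- Bekerman, Leblé and Serfaty [2] gave a proof by change of variables. It needs at least three derivatives of $\varphi$, and at that regularity it relies on a next-order expansion of $\log Z_n$.
- Lambert, Ledoux and Webb [12] and Angst, Herry, Malicet and Poly [1] used Stein's method and obtained rates of convergence. The latter paper reaches $\varphi\in C^{1,\gamma}$, $\gamma>0$, for $V\in C^7$. Both rely on the rigidity theorem of Bourgade, Erdős and Yau.
- For quadratic $V$, Zhang [18] treats $\varphi\in H^{1/2+\varepsilon}$ supported in the bulk, using estimates for Dyson Brownian motion.

If $V$ is uniformly convex, the Brascamp–Lieb inequality gives $\operatorname{Var}N_n[\varphi]\le C\|\varphi'\|_\infty^2$, and this extends a CLT from smooth to $C^1$ test functions. But C1–C4 allow double wells, such as $V=x^4/8-x^2/4+\text{const}$, for which $P=(1+x^2)/2$. So the results listed above do not contain the theorem of [15].

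### What is new

The contribution is the following argument. Integration by parts provides a centered variable $W$ of bounded variance that satisfies an exact Stein-type identity. We choose $W$ so that all partial derivatives of $N_n[\varphi]-W$ are $O(\eta)$ on typical configurations. Writing $\operatorname{sd}$ for the standard deviation, positive correlation then gives

$$
\operatorname{sd}(N_n[\varphi]-W)\le O(\eta)\operatorname{sd}\Big(\sum_i\lambda_i\Big)+o(1).
$$

For $\varphi(x)=x$, this inequality bounds the variance of the trace. For general $\varphi$, it then shows that the centered statistic is close to $W$ in $L^2$.

Thus one inequality controls both the roughness of $\varphi$ and the quadratic term of the loop equation. We need no correlation kernels, local laws, rigidity, next-order expansion of $Z_n$ or convexity. To my knowledge the statement is also new for general $\beta$ at this regularity. We do not obtain a rate of convergence.

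The individual tools are known. The integration by parts is the loop equation of [9], used in the manner of Stein's method as in [1, 12]. The correlation inequality is the FKG inequality [7, 10], whose use for comparing covariances goes back at least to Newman [13]. Boursier [5] used the same variance comparison for the circular Riesz gas, together with convexity and rigidity. Gorin and Zhang [8] used FKG to control linear statistics of the Airy$_\beta$ process.

The two classical inputs, Lemmas 1 and 2, are proved here for completeness. No result of [15] is used.

## 2. The law of large numbers

Throughout, $n$ is large. Except in the appendix, we label the eigenvalues in increasing order, which does not affect symmetric functions.

Define $-2=\gamma_0<\gamma_1<\dots<\gamma_n=2$ by $\mu([\gamma_{i-1},\gamma_i])=1/n$. For $0<\delta\le1$, consider the box

$$
B_\delta=\prod_{i=1}^n[\gamma_i-\delta,\gamma_i+\delta].
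$$

**Lemma 1.** *For each fixed $\delta\in(0,1]$ there is $c>0$ such that, for large $n$:*

*(a) the one-point marginal $\rho_n$ of $p_n$ satisfies $\rho_n(x)\le|x|^{-cn}$ for $x\notin\sigma_\delta$;*

*(b) $\mathbb P(\lambda\notin B_\delta)\le e^{-cn}$.*

This is the usual convergence to the equilibrium measure, together with the absence of outliers [3, 6, 9, 14]. It only locates eigenvalues up to a fixed distance $\delta$. A proof is in the appendix.

Since $P>0$, we have $\max_i(\gamma_i-\gamma_{i-1})\le\delta$ for large $n$. Then $|\lambda_i-y|\le2\delta$ whenever $\lambda\in B_\delta$ and $y\in[\gamma_{i-1},\gamma_i]$. So for every continuous $g$,

$$
\Big|\frac1n\sum_i g(\lambda_i)-\int g\,d\mu\Big|\le\sup_{|x-y|\le2\delta}|g(x)-g(y)|\qquad\text{on }B_\delta. \tag{1}
$$

## 3. Comparison with the trace

Call a function *increasing* if it is nondecreasing in each coordinate, and write $x_+=\max(x,0)$.

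**Lemma 2 (FKG).** *Let $B\subset\mathbb R^n$ be a product of compact intervals. Let $\nu$ be a probability measure on $B$ with density proportional to*

$$
\prod_i w_i(x_i)\prod_{i<j}(x_j-x_i)_+^\beta ,
$$

*where the $w_i\ge0$ are bounded and measurable. Then $\operatorname{Cov}_\nu(F,G)\ge0$ for all bounded measurable increasing functions $F,G$ on $B$.*

*Proof.* For $n=1$, take independent $x,x'$ with law $\nu$. Then

$$
2\operatorname{Cov}(F,G)=\mathbb E\big[(F(x)-F(x'))(G(x)-G(x'))\big]\ge0 .
$$

We proceed by induction. The conditional law $\nu_a$ of $(x_1,\dots,x_{n-1})$ given $x_n=a$ has the same form, with weights $w_i(x)(a-x)_+^\beta$. Let $a<b$ be two values for which this law is defined. Then $d\nu_a=R\,d\nu_b$, where

$$
R=\text{const}\cdot\prod_{i<n}\Big(\frac{a-x_i}{b-x_i}\Big)^\beta\mathbf 1_{\{x_i<a\}} .
$$

The function $-R$ is bounded and increasing, and $\int R\,d\nu_b=1$. The induction hypothesis for $\nu_b$ therefore gives

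$$
\int F(\cdot,a)\,d\nu_a=\int F(\cdot,a)R\,d\nu_b\le\int F(\cdot,a)\,d\nu_b\le\int F(\cdot,b)\,d\nu_b .
$$

So $\mathbb E[F\mid x_n]$ is increasing in $x_n$, and the same holds for $G$. Now write

$$
\operatorname{Cov}(F,G)=\mathbb E\operatorname{Cov}(F,G\mid x_n)+\operatorname{Cov}\big(\mathbb E[F\mid x_n],\mathbb E[G\mid x_n]\big).
$$

The first term is nonnegative by induction, and the second by the argument for $n=1$. ∎

Fix $s\in C_c^1(\mathbb R)$ with $s(x)=x$ on $[-3,3]$, and let $S=N_n[s]$ be the truncated trace. On $B_\delta$ we have $S=\sum_i\lambda_i$.

**Lemma 3.** *Fix $L\ge0$ and $\delta\in(0,1]$. Let $F=F_n\in C^1(\mathbb R^n)$ be real functions with $\sup|F|=O(n)$. Suppose that, for large $n$, $|\partial_iF|\le L$ on $B_\delta$ for every $i$. Then*

$$
\operatorname{sd}(F)\le L\operatorname{sd}(S)+o(1).
$$

*Proof.* The law $\nu$ of the ordered eigenvalues conditioned on $B_\delta$ has the form required in Lemma 2. Both $LS+F$ and $LS-F$ are increasing on $B_\delta$. Hence

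$$
0\le\operatorname{Cov}_\nu(LS+F,\,LS-F)=L^2\operatorname{Var}_\nu S-\operatorname{Var}_\nu F .
$$

By Lemma 1(b), removing the conditioning changes each variance by $O(n^2e^{-cn})$. ∎

## 4. Integration by parts

We use Chebyshev polynomials, normalized and indexed by

$$
T_k(2\cos\theta)=2\cos k\theta,\qquad U_k(2\cos\theta)=\frac{\sin k\theta}{\sin\theta}.
$$

Under $x=2\cos\theta$, the measure $\mu_{\rm sc}$ becomes $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. So the $U_k$, $k\ge1$, are orthonormal in $L^2(\mu_{\rm sc})$. For $g\in C^1(\sigma)$, integration by parts in $\theta$ and Bessel's inequality give

$$
\int g'U_k\,d\mu_{\rm sc}=k\,c_k(g),\qquad \sum_{k\ge1}k^2c_k(g)^2\le\max_\sigma|g'|^2 . \tag{2}
$$

In particular $v<\infty$. For $|x|<2$ and $k\ge1$, we also have the classical identities

$$
2\,\mathrm{p.v.}\!\int\frac{\mu(dy)}{x-y}=V'(x),\qquad 2\,\mathrm{p.v.}\!\int\frac{U_k(y)}{x-y}\,\mu_{\rm sc}(dy)=T_k(x). \tag{3}
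$$

The first follows by differentiating the function in (A2), which is constant on $\sigma$. For the second, call its left side $g_k$. Then $g_0=0$, and $g_1=x$ is the familiar identity for the semicircle law. The recurrence $U_{k+1}(y)=yU_k(y)-U_{k-1}(y)$ gives

$$
g_{k+1}=xg_k-g_{k-1}-2\cdot\mathbf 1_{\{k=1\}} .
$$

So $g_2=x^2-2=T_2$, and from then on $g_k$ and $T_k$ obey the same recurrence.

Now let $f$ be a real polynomial, so that $f=c_0(f)+\sum_{k\ge1}c_k(f)T_k$, a finite sum. Choose $\psi\in C_c^2(\mathbb R)$, supported in a neighborhood of $\sigma$ where $V$ is $C^2$, such that

$$
\psi=\frac1P\sum_{k\ge1}c_k(f)\,U_k\qquad\text{on }\sigma . \tag{4}
$$

This is possible by (A2). Define

$$
D(x,y)=\frac{\psi(x)-\psi(y)}{x-y}=\int_0^1\psi'(rx+(1-r)y)\,dr
$$

and

$$
W=W_f=\sum_i(V'\psi)(\lambda_i)-\frac1n\sum_{i\ne j}D(\lambda_i,\lambda_j)-\frac2{\beta n}\sum_i\psi'(\lambda_i).
$$

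The functions $D$ and $D_1=\partial_xD$ are bounded and uniformly continuous. Hence $\sup|W|=O(n)$ and, uniformly on $\mathbb R^n$,

$$
\partial_iW=(V'\psi)'(\lambda_i)-\frac2n\sum_{j=1}^nD_1(\lambda_i,\lambda_j)+O(1/n)=O(1). \tag{5}
$$

**Lemma 4.** *(a) For every symmetric $G\in C^1(\mathbb R^n;\mathbb C)$ that is bounded and has bounded gradient,*

$$
\mathbb E[WG]=\frac2{\beta n}\,\mathbb E\sum_i\psi(\lambda_i)\,\partial_iG . \tag{6}
$$

*In particular, $\mathbb EW=0$ and $\mathbb EW^2=O(1)$.*

*(b) For every $\eta>0$ there is $\delta\in(0,1]$ such that, for large $n$,*

$$
|\partial_iW-f'(\lambda_i)|\le\eta\qquad\text{on }B_\delta,\text{ for every } i .
$$

*Proof.* (a) We have

$$
\partial_i\log p_n=-\frac{\beta n}2V'(\lambda_i)+\beta\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}.
$$

Multiplying by $\psi(\lambda_i)$, summing, and symmetrizing the double sum gives

$$
\sum_i\partial_i\big(\psi(\lambda_i)p_n\big)=-\frac{\beta n}2\,Wp_n .
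$$

Multiply by $G$ and integrate by parts over $\mathbb R^n$ to obtain (6). There are no boundary terms, because $\psi(\lambda_i)p_n$ is absolutely continuous and compactly supported in $\lambda_i$. All integrals converge absolutely, because $|\lambda_i-\lambda_j|^{\beta-1}$ is locally integrable and (A1) gives decay at infinity. For the last assertion take $G=1$ and $G=W$, and use (5).

(b) Consider the $C^1$ function

$$
\Xi(x)=(V'\psi)(x)-2\int D(x,y)\,\mu(dy).
$$

For $|x|<2$, equations (3) and (4) give

$$
\Xi(x)=2\,\mathrm{p.v.}\!\int\frac{\psi(y)P(y)}{x-y}\,\mu_{\rm sc}(dy)=f(x)-c_0(f).
$$

So $\Xi'=f'$ on $\sigma$. By continuity, $|\Xi'-f'|\le\eta/2$ on $\sigma_\delta$ for small $\delta$.

Next apply (1) to the equicontinuous family $g=D_1(x,\cdot)$, $x\in\mathbb R$, and insert the result in (5). For small $\delta$ and large $n$, this gives $|\partial_iW-\Xi'(\lambda_i)|\le\eta/2$ on $B_\delta$. ∎

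## 5. Proof of the theorem

Choose $\tilde\varphi\in C_c^1(\mathbb R)$ equal to $\varphi$ on some $\sigma_\delta$. By the Cauchy–Schwarz inequality and Lemma 1(a),

$$
\mathbb E\big(N_n[\varphi]-N_n[\tilde\varphi]\big)^2\le n^2\int_{|x|>2+\delta}(\varphi-\tilde\varphi)^2\,|x|^{-cn}dx\longrightarrow0 .
$$

So we may assume that $\varphi\in C_c^1(\mathbb R)$.

**Step 1: the main inequality.** Let $\eta>0$, and let $f$ be any polynomial with $|\varphi'-f'|\le\eta$ on $[-3,3]$. One exists by the Weierstrass theorem. By Lemma 4(b), all partial derivatives of $N_n[\varphi]-W_f$ are at most $2\eta$ in absolute value on some box $B_\delta$. Lemma 3 gives

$$
\operatorname{sd}\big(N_n[\varphi]-W_f\big)\le2\eta\operatorname{sd}(S)+o(1). \tag{7}
$$

**Step 2: the trace has bounded variance.** Apply (7) to the test function $s$, with $f(x)=x$ and $\eta=1/4$. Then

$$
\operatorname{sd}(S)\le\operatorname{sd}(W_f)+\operatorname{sd}(S-W_f)\le\operatorname{sd}(W_f)+\tfrac12\operatorname{sd}(S)+o(1).
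$$

Here $\operatorname{sd}(S)$ is finite for each $n$, and $\operatorname{sd}(W_f)=O(1)$ by Lemma 4(a). Therefore

$$
K:=\limsup_{n\to\infty}\operatorname{sd}(S)<\infty .
$$

**Step 3: conclusion.** Return to the $\varphi,\eta,f$ of Step 1, with the associated $\psi$ and $W$. Put

$$
X=N_n[\varphi]-\mathbb EN_n[\varphi],\qquad Y=\frac2{\beta n}\sum_i(\psi\varphi')(\lambda_i),\qquad L=\|\varphi'\|_\infty .
$$

Lemma 3, inequality (7) and $\mathbb EW=0$ give, in the norm of $L^2(\mathbb P)$,

$$
\limsup_n\|X\|_2\le KL,\qquad \limsup_n\|X-W\|_2\le2K\eta . \tag{8}
$$

The variable $Y$ is bounded uniformly in $n$. By (1) and Lemma 1(b), it converges in $L^1$ to

$$
\frac2\beta\int\psi\varphi'\,d\mu=\frac2\beta\sum_{k\ge1}k\,c_k(f)\,c_k(\varphi),
$$

where we used (4) and (2). By the Cauchy–Schwarz inequality and (2),

$$
\lim_n\mathbb E|Y-v|=\frac2\beta\Big|\sum_{k\ge1}k\,c_k(f-\varphi)\,c_k(\varphi)\Big|\le\frac2\beta L\eta . \tag{9}
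$$

Let $\chi_n(t)=\mathbb Ee^{\mathrm itX}$. Taking $G=X$ and $G=e^{\mathrm itX}$ in (6) gives

$$
\mathbb E[WX]=\mathbb EY,\qquad \mathbb E[We^{\mathrm itX}]=\mathrm it\,\mathbb E[Ye^{\mathrm itX}].
$$

Since $\chi_n'(t)=\mathrm i\,\mathbb E[Xe^{\mathrm itX}]$, it follows that

$$
\begin{aligned}
|\mathbb EX^2-v|&\le\|X\|_2\,\|X-W\|_2+\mathbb E|Y-v|,\\
|\chi_n'(t)+vt\chi_n(t)|&\le\|X-W\|_2+|t|\,\mathbb E|Y-v| .
\end{aligned}
$$

The left sides, and the constants $K$ and $L$, do not depend on $\eta$ or $f$. Let $n\to\infty$ and then $\eta\to0$, using (8) and (9).

The first line gives $\operatorname{Var}N_n[\varphi]\to v$. The second gives $\frac d{dt}\big(e^{vt^2/2}\chi_n(t)\big)\to0$ uniformly on bounded intervals. As $\chi_n(0)=1$, we get $\chi_n(t)\to e^{-vt^2/2}$ for every $t$. Lévy's continuity theorem completes the proof. ∎

## Appendix. Proof of the classical Lemma 1

Part (a) uses the standard maximum principle for weighted polynomials [17, Chapter III]. Part (b) is the standard energy argument [3, 6, 9]. Here the coordinates are unordered unless stated otherwise.

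Let $h(z)=\int\log|z-y|\,\mu(dy)$. The density $\rho$ of $\mu$ is bounded, so $h$ is continuous on $\mathbb C$. It is harmonic off $\sigma$ and equals $\log|z|+o(1)$ at infinity. After adding a constant to $V$, assumption (A2) says that $\zeta=V-2h$ is nonnegative and vanishes exactly on $\sigma$. Together with (A1), this gives $c_\delta>0$ such that

$$
\zeta(x)\ge c_\delta\log|x|\qquad\text{for }x\notin\sigma_\delta . \tag{10}
$$

**(a)** Fix $\lambda_2,\dots,\lambda_n$ and put $Q(x)=\prod_{j\ge2}(x-\lambda_j)$. The conditional density $g$ of $\lambda_1$ is proportional to

$$
|Q|^\beta e^{-\beta nV/2}=\big(|Q|e^{-nh}\big)^\beta e^{-\beta n\zeta/2}.
$$

The function $\log|Q|-nh$ is subharmonic off $\sigma$ and tends to $-\infty$ at infinity. It therefore attains its maximum over $\mathbb C$ at some $x_0\in\sigma$. Thus $g(x)\le g(x_0)e^{-\beta n\zeta(x)/2}$ for all real $x$.

Let $J\subset\sigma$ be a closed interval of length $1/n$ containing $x_0$. Markov's polynomial inequality states that

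$$
\max_J|Q'|\le\frac{2(\deg Q)^2}{|J|}\max_J|Q| .
$$

So $|Q|\ge\frac12\max_J|Q|$ on a subinterval of $J$ of length $1/(4n^3)$. Also, $nV$ varies by $O(1)$ on $J$. Since $\int_Jg\le1$, we obtain $g(x_0)\le Cn^3$, with $C$ independent of $\lambda_2,\dots,\lambda_n$. Averaging over these variables gives $\rho_n\le Cn^3e^{-\beta n\zeta/2}$, and (a) follows from (10).

**(b)** Let $\mu_n=\frac1n\sum_i\delta_{\lambda_i}$, and regularize the logarithm by

$$
\ell(x)=\tfrac12\log(x^2+n^{-2})=-\log n+\int_0^\infty(1-\cos tx)\,e^{-t/n}\frac{dt}t .
$$

With hats denoting Fourier transforms, set

$$
\mathcal E=-\iint\ell(x-y)\,(\mu_n-\mu)(dx)\,(\mu_n-\mu)(dy)=\int_0^\infty|\hat\mu_n(t)-\hat\mu(t)|^2e^{-t/n}\frac{dt}t .
$$

The function $\ell(x)-\log|x|$ is nonnegative and has integral $\pi/n$. Hence $h\le\ell*\mu\le h+C/n$ on $\mathbb R$.

Write $p_n=Z_n^{-1}e^{-\beta H/2}$, where $H=n\sum_iV(\lambda_i)-\sum_{i\ne j}\log|\lambda_i-\lambda_j|$, and put $I=\int h\,d\mu$. Bound each logarithm in $H$ by $\ell$, add the diagonal terms using $\ell(0)=-\log n$, and expand $\mathcal E$. This gives

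$$
H\ge n^2I+n^2\mathcal E+n\sum_i\zeta(\lambda_i)-Cn\log n .
$$

Since $V=2h$ on $\sigma$, we have $\int H\,d\mu^{\otimes n}=(n^2+n)I$. Jensen's inequality with respect to $\mu^{\otimes n}$ gives

$$
\log Z_n\ge-\tfrac\beta2(n^2+n)I-n\log\max\rho .
$$

Combining the last two bounds,

$$
p_n\le e^{-\beta n^2\mathcal E/2+Cn\log n}\prod_ie^{-\beta n\zeta(\lambda_i)/2}.
$$

By (10), $\int e^{-\beta n\zeta/2}dx$ is bounded for large $n$. Hence $\mathbb P(\mathcal E>n^{-1/2})\le e^{-n}$ for large $n$.

In view of (a), it remains to show that, for large $n$, every ordered $\lambda\in(\sigma_{\delta/2})^n$ with $\mathcal E\le n^{-1/2}$ lies in $B_\delta$. Take any sequence of such configurations with $n\to\infty$. The measures $\mu_n$ are tight, and by Fatou's lemma every weak limit point has Fourier transform $\hat\mu$. So $\mu_n\to\mu$ weakly.

The distribution function $\Phi$ of $\mu$ is continuous, so the distribution functions converge uniformly, and $\max_i|\Phi(\lambda_i)-i/n|\to0$. Since $\Phi:\sigma\to[0,1]$ is a homeomorphism, the point of $\sigma$ nearest to $\lambda_i$ is $\gamma_i+o(1)$, uniformly in $i$. Therefore $\max_i|\lambda_i-\gamma_i|\le\delta/2+o(1)$, as required. ∎
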